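\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathcal N_G(e)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title[Thinness in FSIN groups by induction]
{Thinness of countable sets in functionally balanced groups, by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05; Secondary 54E15, 54H11}
\keywords{Functionally balanced group, SIN group, uniformly discrete set,
thin set, Itzkowitz problem}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Peng, Xie and Yang that countable
left uniformly discrete subsets of functionally balanced groups are right
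thin. It is a single induction along an enumeration of the set, and uses
neither precompactness nor counting. The inductive step also leads to a
one-page proof of their later theorem that all functionally balanced groups
are SIN.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a topological group and $\N$ the filter of neighbourhoods of its
identity $e$. The covers $\{xV:x\in G\}$, $V\in\N$, define the left
uniformity of $G$, and the covers $\{Vx:x\in G\}$ define the right one. When
the two agree, $G$ is said to be \emph{balanced}, or \emph{SIN}. It is
\emph{functionally balanced}, or \emph{FSIN}, when left uniform continuity
implies right uniform continuity for bounded real functions on $G$.

SIN groups are clearly FSIN. The reverse implication has its origin in a
paper of Comfort and Ross \cite{CR} and became known as the Itzkowitz
problem.

\begin{question}\cite[Question~2]{BT07}\label{q:main}
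Must an FSIN group be SIN?
\end{question}

Positive answers were found for locally compact groups
\cite{Itz,Mil,Pro}, almost metrizable groups \cite{Pro}, locally connected
groups \cite{MNP}, locally precompact groups \cite{BT04} and groups of
finite exponent \cite{BB}. Bouziad and Troallic also posed two weaker
questions.

\begin{question}\cite[Question~8]{BT07}\label{q:pre}
Does left precompactness imply right precompactness for subsets of an FSIN
group?
\end{question}

\begin{question}\cite[Question~12]{BT07}\label{q:narrow}
Must an $\omega$-narrow FSIN group be SIN?
\end{question}

Peng, Xie and Yang \cite{PXY1} derived affirmative answers to both from the
following theorem. Our purpose is to give it a simpler proof.

\begin{theorem}[Peng--Xie--Yang]\label{thm:main}
In an FSIN group $G$, each countable left uniformly discrete set $A$ is
right thin: given $V\in\N$, some $U\in\N$ satisfies $a^{-1}Ua\subseteq V$
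for all $a\in A$.
\end{theorem}

The proof in \cite{PXY1} has two cases. For locally precompact groups it
invokes the theorem of Bouziad and Troallic \cite[Corollary~3.7]{BT04}. For
other groups it places finite sets of different sizes near the points of
$A$, shows that elements near $e$ induce permutations of their union, and
counts. Soon afterwards the same authors settled Question~\ref{q:main}
itself \cite{PXY2}.

\begin{theorem}[Peng--Xie--Yang]\label{thm:full}
Every FSIN group is SIN.
\end{theorem}

This contains Theorem~\ref{thm:main}, but the proof in \cite{PXY2} is much
longer. It keeps the appeal to the locally precompact case and the
permutations, and adds distinguishing colourings, normal cores of open
subgroups and K\"onig's theorem.

Our proof of Theorem~\ref{thm:main} treats all groups at once. Write
$A=\{a_n:n\in\omega\}$. We place one point $c_n$ near $a_n$, chosen so that
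right multiplication by an element of a fixed thin set takes $c_n$ near
$a_{n+1}$. If an element close to $e$ almost fixes $a_n$, it must then
almost fix $a_{n+1}$, with no growth in the error, and induction finishes
the proof.

Two ingredients come from earlier work. The thin set is a maximal
Roelcke-discrete set. Its thinness is due to Bouziad and Troallic
\cite{BT04} (see \cite[Lemma~3.3]{BB}), and Bareche and Bouziad used such
sets to adjust the points of a given set in \cite[Lemma~2.2]{BB}. The device
of applying Criterion~\ref{crit:ps} below to auxiliary points near the
$a_n$ is taken from \cite{PXY1}. What we add is to factor the
\emph{increments} $a_n^{-1}a_{n+1}$ through the thin set, which makes the
induction possible.

Section~\ref{sec:app} recovers the answers to Questions~\ref{q:pre}
and~\ref{q:narrow}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, from Criterion~\ref{crit:ps} alone.
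Section~\ref{sec:full} is a supplement, in which the same idea gives a short
proof of Theorem~\ref{thm:full}.

\subsection{Terminology and a uniformity criterion}

No separation axiom is needed in what follows.

\begin{definition}
Let $A\subseteq G$. We call $A$ \emph{left uniformly discrete} when, for
some $O\in\N$, distinct points $a,a'\in A$ satisfy
$aO\cap a'O=\varnothing$. We call $A$ \emph{right thin} when each $V\in\N$
admits $U\in\N$ with $Ua\subseteq aV$ for all $a\in A$.
\end{definition}

Finite sets are right thin, and $G$ is SIN exactly when $G$ itself is right
thin. A set is \emph{left} (\emph{right}) \emph{precompact} when finitely
many left (right) translates of any given $V\in\N$ cover it. The group is
\emph{$\omega$-narrow} when countably many left translates of any given
$V\in\N$ cover it.

Functional balance enters only through the easy half of a criterion of
Protasov and Saryev \cite{PS}, whose standard proof we recall.

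\begin{criterion}[Protasov--Saryev]\label{crit:ps}
If $G$ is FSIN, $C\subseteq G$ and $T\in\N$, then $UC\subseteq CT$ for some
$U\in\N$.
\end{criterion}

\begin{proof}
Assume $C\ne\varnothing$. Take a continuous left-invariant pseudometric $d$
with $\{g:d(e,g)<1\}\subseteq T$ \cite[Theorem~3.3.9]{AT}. The function
$f(x)=\min\{1,d(x,C)\}$ is bounded and left uniformly continuous, hence
right uniformly continuous. It vanishes on $C$, so $f<1$ on $UC$ for some
$U\in\N$. Thus $UC\subseteq CT$.
\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:app}

We begin by removing the discreteness hypothesis. The case $X=G$ of the next
lemma is the criterion of Hern\'andez and Itzkowitz \cite[Lemma~2]{Her}.

\begin{lemma}\label{lem:net}
A subset $X$ of a topological group is right thin provided that all its left
uniformly discrete subsets are.
\end{lemma}

\begin{proof}
Given $V\in\N$, take a symmetric $W\in\N$ with $W^3\subseteq V$. Let
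$A\subseteq X$ be maximal such that $a'\notin aW$ for distinct $a,a'\in A$.
Then $A$ is left uniformly discrete and $X\subseteq AW$. Choose $U\in\N$
with $Ua\subseteq aW$ for all $a\in A$. For $x\in aW$ we get
$Ux\subseteq aW^2\subseteq xW^3\subseteq xV$.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the following.

\begin{corollary}\label{cor:countable}
All countable subsets of an FSIN group are right thin.
\end{corollary}

The two applications in \cite{PXY1} now follow quickly.

\begin{corollary}
Let $G$ be FSIN. Then its left precompact subsets are right precompact, and
if $G$ is $\omega$-narrow, it is SIN.
\end{corollary}

\begin{proof}
Suppose that $P$ is left but not right precompact. There are $V\in\N$ and
points $p_n\in P$ with $p_n\notin Vp_m$ whenever $m<n$. Since
$\{p_n^{-1}:n\in\omega\}$ is right thin, some $U\in\N$ satisfies
$p_mU\subseteq Vp_m$ for all $m$. Left precompactness gives $m<n$ with
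$p_n\in p_mU$, a contradiction.

If $G$ is $\omega$-narrow and $W\in\N$ is symmetric, write $G=FW$ with $F$
countable, and choose $U\in\N$ with $Uf\subseteq fW$ for all $f\in F$. As in
Lemma~\ref{lem:net}, $Ux\subseteq xW^3$ for all $x\in G$. So $G$ is SIN.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We start with the known observation that supplies the thin set.

\begin{lemma}[Bouziad--Troallic]\label{lem:B}
If $G$ is FSIN and $W\in\N$ is symmetric, then $G=WBW$ for some right thin
set $B$.
\end{lemma}

\begin{proof}
Let $B\subseteq G$ be maximal such that $b'\notin WbW$ for distinct
$b,b'\in B$. By maximality, $G=WBW$. Given $V\in\N$,
Criterion~\ref{crit:ps} provides $U\in\N$ with $U\subseteq W$ and
$UB\subseteq B(V\cap W)$. For $u\in U$ and $b\in B$, write $ub=b'v$ with
$b'\in B$ and $v\in V\cap W$. Then $b'=ubv^{-1}\in WbW$, so $b'=b$ and
$ub\in bV$.
\end{proof}

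\begin{proof}[Proof of Theorem \ref{thm:main}]
Since finite sets are right thin, let $A=\{a_n:n\in\omega\}$ with the $a_n$
distinct. Given $V\in\N$, take a symmetric $W\in\N$ such that
$W^3\subseteq V$ and the sets $a_nW^3$ are pairwise disjoint. By
Lemma~\ref{lem:B}, there are $B\subseteq G$ and $Q\in\N$ with
\[
 G=WBW,\qquad Q\subseteq W,\qquad Qb\subseteq bW\quad(b\in B).
\]
As $a_n^{-1}a_{n+1}\in WBW$, we can pick $b_n\in B$ and $c_n\in a_nW$ with
$a_{n+1}\in c_nb_nW$. Put $C=\{c_n:n\in\omega\}$. By
Criterion~\ref{crit:ps}, choose $U\in\N$ with $UC\subseteq CQ$, so small
that also $Ua_0\subseteq a_0W^3$.

Fix $u\in U$. We show by induction that $ua_n\in a_nW^3$ for all $n$. This
holds for $n=0$; suppose it holds for $n$. There is $m$ with $uc_n\in c_mQ$,
and then
\[
 ua_n\in uc_nW\subseteq c_mQW\subseteq a_mW^3 .
\]
Disjointness forces $m=n$. Consequently
\[
 ua_{n+1}\in uc_nb_nW\subseteq c_nQb_nW\subseteq c_nb_nW^2
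 \subseteq a_{n+1}W^3 .
\]
This completes the induction, and so $a_n^{-1}Ua_n\subseteq W^3\subseteq V$
for all $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

Throughout this section $G$ is FSIN. We use two simple remarks. First, the
set $B$ constructed in Lemma~\ref{lem:B} is left uniformly discrete, because
$b'\notin bW$ for distinct $b,b'\in B$. Second, a product $XY$ of right thin
sets is right thin: if $U'y\subseteq yV$ for $y\in Y$ and $Ux\subseteq xU'$
for $x\in X$, then $Uxy\subseteq xyV$.

The inductive step above did not depend on $a_{n+1}$ being a point of $A$.
With an arbitrary point in its place, it transfers thinness from one set to
another.

\begin{lemma}\label{lem:transfer}
If $A\subseteq G$ is left uniformly discrete and right thin, then every
$X\subseteq G$ with $|X|\le|A|$ is right thin.
\end{lemma}

\begin{proof}
Assign distinct points $a_x\in A$ to the points $x\in X$. Given $V\in\N$,
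take a symmetric $W\in\N$ with $W^3\subseteq V$ and the sets $a_xW^3$
pairwise disjoint, and take $B$ and $Q$ as in the proof of
Theorem~\ref{thm:main}. Pick $b_x\in B$ and $c_x\in a_xW$ with
$x\in c_xb_xW$, and put $C=\{c_x:x\in X\}$. Choose $U\in\N$ with
$UC\subseteq CQ$ and $Ua\subseteq aW^3$ for all $a\in A$. If $u\in U$ and
$uc_x\in c_yQ$, then $ua_x\in c_yQW\subseteq a_yW^3$, so $y=x$. Hence
$ux\in c_xQb_xW\subseteq c_xb_xW^2\subseteq xW^3\subseteq xV$.
\end{proof}

In the next proof, the place of induction is taken by the familiar fact that
a well-ordering has no nontrivial automorphism. As with the markers of
\cite{PXY2}, a whole family of sets is encoded in a single one.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Suppose that $G$ is not SIN. By Lemma~\ref{lem:net}, some left uniformly
discrete $S\subseteq G$ fails to be right thin. Take a symmetric $P\in\N$
such that the sets $sP^3$, $s\in S$, are pairwise disjoint. We shall prove
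that $P$ is right thin. By Lemma~\ref{lem:B}, $G$ is then a product of three
right thin sets, which is a contradiction.

By Lemma~\ref{lem:net}, it is enough to treat a left uniformly discrete set
$A\subseteq P$. Given $V\in\N$, take a symmetric $W\in\N$ such that
$W\subseteq V\cap P$ and the sets $aW^3$, $a\in A$, are pairwise disjoint.
Let $B$ be the set constructed in Lemma~\ref{lem:B}, and choose $Q\in\N$
with $Q\subseteq W$ and $Qb\subseteq bW$ for all $b\in B$. Well-order $A$,
and for $b\in B$ put
\[
 C_b=\{c\in G: c\in xW\text{ and }cb\in yW
       \text{ for some }x<y\text{ in }A\}\subseteq P^2 .
\]

We first find a symmetric $U\in\N$ such that
\begin{equation}\label{eq:U}
 UA\subseteq AW,\qquad UC_b\subseteq C_bQ\quad(b\in B).
\end{equation}
Since $S$ is not right thin, Lemma~\ref{lem:transfer} gives $|B|<|S|$.
Choose distinct points $s_b\in S$, $b\in B$. By the same lemma they form a
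right thin set, so some $R\in\N$ satisfies $s_b^{-1}R\subseteq Qs_b^{-1}$
for all $b\in B$. Put $C=\bigcup_{b\in B}C_bs_b^{-1}$, and use
Criterion~\ref{crit:ps} to choose a symmetric $U\in\N$ with $U\subseteq P$,
$UA\subseteq AW$ and $UC\subseteq CR$. For $u\in U$ and $c\in C_b$ we can
write
\[
 ucs_b^{-1}=c'qs_{b'}^{-1}\qquad(b'\in B,\ c'\in C_{b'},\ q\in Q).
\]
Both $uc$ and $c'q$ lie in $P^3$, so on taking inverses we see that $s_bP^3$
meets $s_{b'}P^3$. Thus $b'=b$ and $uc=c'q$, which proves \eqref{eq:U}.

Now fix $u\in U$, and suppose that $M=\{a\in A:ua\notin aW\}$ has a least
element $a$. Take $a'\in A$ with $ua\in a'W$. Then $a'\neq a$ and
$u^{-1}a'\in aW$. Moreover $a'\in M$, since $ua'\in a'W$ would give
$u^{-1}a'\in a'W$. So $a<a'$. As $a^{-1}a'\in WBW$, there are $b\in B$ and
$c\in aW$ with $cb\in a'W$; in particular $c\in C_b$. By \eqref{eq:U},
$u^{-1}c\in c'Q$, where $c'\in xW$ and $c'b\in yW$ for some $x<y$ in $A$. We
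have
\[
 u^{-1}cb\in u^{-1}a'W\subseteq aW^2
 \qquad\text{and}\qquad
 u^{-1}cb\in c'Qb\subseteq yW^2,
\]
so $y=a$. Hence $x<a$, and $ux\in xW$ by the minimality of $a$. But then
$c\in uc'Q\subseteq uxW^2\subseteq xW^3$, although $c\in aW$ and $x\neq a$.
This is impossible, so $M$ is empty. Therefore
$Ua\subseteq aW\subseteq aV$ for all $a\in A$, as required.
\end{proof}

\end{document}
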